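\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\makeatletter
\@addtoreset{equation}{section}
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\mathbb{C}l}
\newcommand{\D}{\mathsf{D}}
\newcommand{\TT}{\mathsf{T}^*}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
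\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\PD}{\mathrm{PD}}

\title[The index pairing on manifolds with fibered corners]{The index pairing and Poincar\'e duality for Dirac operators on manifolds with fibered corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Dirac operators on compact manifolds with fibered corners of arbitrary depth, perturbed so that all their link families are invertible.
We define a $K$-group relative to the boundary fibrations and prove that it is isomorphic to the $K$-homology of the associated stratified space.
This extends Yamashita's index pairing from depth one to any depth, requires no $spin^c$ structure, and makes the pairing perfect.
We also show that a single class in the $K$-homology of the singular set obstructs the existence of the perturbations, and we compute all homotopy groups of the space of perturbations.
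\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{manifold with fibered corners} is a compact manifold with corners $M$ with compatible fiber bundle structures $\pi_i:H_i\to S_i$ on its boundary hypersurfaces.
Collapsing the fibers, called \emph{links}, gives a stratified space $X$ with regular part $\mathring M$ and singular set $Z$.
Every compact Thom--Mather pseudomanifold arises in this way \cite{ALMP,DLR}.
This paper has two aims.
One is to establish the index pairing for Dirac operators on such manifolds and to show that it is a Poincar\'e duality.
The other is to decide when the perturbations needed to define the index exist, and to classify them.

On a closed even dimensional $spin^c$ manifold $M$, the index of the twisted Dirac operator $D^E$ is the pairing of $[E]\in K^0(M)$ with the fundamental class.
Moreover $[E]\mapsto[D^E]$ is an isomorphism $K^0(M)\to K_0(M)$.
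Yamashita \cite{Y} extended the first statement to depth one, that is, to a single fibration $\pi:\partial M\to Y$, with $M$ even dimensional and $Y$ odd dimensional.
For $spin^c$ manifolds $M$ and $Y$, she considers pairs consisting of a bundle $E$ and an invertible perturbation of the fiberwise Dirac operator twisted by $E$.
Her main theorem expresses the index for a $\Phi$-metric as a pairing on a $K$-group relative to the pushforward $\pi_!$.
She also treats the signature operator.

In higher depth we use the quasi-fibered boundary (QFB) metrics of \cite{CDR}, which are the $\Phi$-metrics in depth one.
Let $D$ be a Dirac operator on a graded Clifford module $W$, and let $A$ be a sum of operators which are smoothing along the links and anticommute with Clifford multiplication in the base directions.
Then $\D=D+A$ induces a family $\D_i$ of operators on the links of each $\pi_i$.
These links are in general noncompact, and $\D_i$ involves the perturbations at all higher strata.
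Borrowing a word from \cite{Bun}, we call $\D$ \emph{tame} if all $\D_i$ are invertible.
This is equivalent to the Fredholm property.
Tame pairs $(W,\D)$, modulo homotopy and pairs with a global mass term, form a monoid $K(M,\pi)$.
The class of a pair depends only on $W$ and the link families.
Our main result is the following.

\begin{thm}\label{introA}
Let $M$ be an oriented even dimensional manifold with fibered corners, of any depth.
Then
\[
\PD:K(M,\pi)\to K_0(X),\qquad (W,\D)\mapsto[\D],
\]
is an isomorphism.
For every vector bundle $V$ on $X$ we have $\Ind(\D^V)=\langle[V],\PD[W,\D]\rangle$, and this pairing is perfect modulo torsion.
\end{thm}

Thus the relative $K$-group is a homotopy invariant of $X$, and every $K$-homology class of $X$ comes from a Dirac operator with invertible link families.
No orientation or $spin^c$ structure is assumed on the singular strata.
We deduce Theorem \ref{introA} from an extension to arbitrary depth of the theorem of Melrose and Piazza \cite{MP} on invertible perturbations.

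\begin{thm}\label{introB}
Let $M$ be any manifold with fibered corners whose links have positive dimension.
Let $D$ be a Dirac operator on $M$, and let $\mathcal T(D)$ be the space of perturbations $A$ for which $D+A$ is tame.
\begin{enumerate}
\item $\mathcal T(D)$ is nonempty if and only if $\partial[D]=0$ in $K_1(Z)$, that is, if and only if $[D]\in K_0(\mathring M)$ extends to $X$. Every extension is of the form $[D+A]$.
\item If $\mathcal T(D)$ is nonempty, then $\pi_0\mathcal T(D)$ is an affine space over $K_0(Z)$, and $[D+A']-[D+A]$ is the image in $K_0(X)$ of the difference class.
\item For $q\geq1$ and any base point, $\pi_q\mathcal T(D)\cong K_q(Z)$.
\end{enumerate}
\end{thm}

No stabilization of $W$ is needed here.
Finite links are allowed in Theorem \ref{introA}; they require a stable form of Theorem \ref{introB}, which we also prove.

The closest earlier results are as follows.
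In depth one, existence and classification of perturbations go back to \cite{MP}; see also \cite{AR,Y}.
Bunke \cite{Bun} developed an inductive obstruction theory for tamings on manifolds with cylindrical corners, and our induction over strata follows the same idea.
General fully elliptic pseudodifferential operators, in several calculi, are classified by $K_0(X)$ \cite{MR,NSS,DLR}; see also \cite{DL}.
Those theorems allow arbitrary boundary symbols.
They do not produce symbols of the form ``invertible link operator plus Clifford multiplication'', and that form is the point here.
For unperturbed QFB Dirac operators, the sufficiency of invertible link families for the Fredholm property is \cite[Theorem 9.3]{KR}.
Albin and Gell-Redman \cite{AG} prove an index formula for wedge metrics in any depth, assuming that suitable perturbations exist.
They announce a characterization of their existence by spectral sections, which to our knowledge has not appeared.
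We treat only complex graded operators and QFB metrics, and we do not give an eta-form formula.

Our method is to view $\mathring M$ from far away, where it looks like the cone over $Z$.
The spectrum of $\D$ near zero then defines a $K$-homology class of $Z$.
On each stratum we identify this class with the Poincar\'e dual of the family index of the link operators.
The exact sequences of $K$-homology organize the induction over the strata.

Section \ref{sec_prelim} collects the $K$-theory and the geometry that we need.
Section \ref{sec_indices} defines the operators and their indices.
Theorem \ref{introB} is proved in Section \ref{sec_pert}, and Theorem \ref{introA} in Section \ref{sec_pairing}, which also contains the comparison with \cite{Y}.
Section \ref{sec_examples} gives examples.

\section{Preliminaries}\label{sec_prelim}

\subsection{$K$-theory}
For a Euclidean bundle $N$, the algebra $\Cl(N)$ is generated by the $\xi\in N$ with $\xi^*=\xi$ and $\xi^2=|\xi|^2$.
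Grading operators are denoted by $\gamma$.
A \emph{symmetry} is a self-adjoint unitary, and $\varepsilon$ is the odd symmetry of $\C^{n|n}$ which exchanges the two halves.
For a locally compact metrizable space $Y$ and a compact metrizable pair $(T,T')$ we put
\[
K_q(Y;T,T'):=KK_q(C_0(Y),C_0(T\setminus T')),\qquad q\in\mathbb Z/2,
\]
and we omit $(T,T')$ when it is $(pt,\emptyset)$.
The sign $\pm$ in an identity between $K$-classes depends only on conventions.

Let $\cS=C_0(\R)$ and $\cS_\delta=C_0(-\delta,\delta)$, graded by parity.
The inclusion $\cS_\delta\subset\cS$ is a graded homotopy equivalence.
Let $\mathsf x$ be the coordinate function and put $\Delta f=f(\mathsf x\hot1+1\hot\mathsf x)$.
Then $\Delta\cS_\delta\subset\cS_\delta\hot\cS_\delta$.
We use the following facts from $E$-theory, which agrees with $KK$-theory when the first variable is nuclear.

\begin{fact}[\cite{CH,GH}]\label{fact_E}
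\begin{enumerate}
\item A graded asymptotic morphism $\theta:\cS_\delta\hot A\to B\hot\cK$ defines a class in $E(A,B)$, and products are formed by composing with $\Delta$.
If $A$ and $B$ are trivially graded, the same class is obtained from the ungraded asymptotic morphism
\[
(1\hot\theta)(\Delta\otimes1):C_0(-\delta,\delta)\otimes A\to C_0(\R_s)\otimes B\otimes\cK,
\]
in which $\mathsf x\hot1$ becomes $s\gamma$, by cancelling the two lines.
\item If an odd self-adjoint first order differential operator $D$ is elliptic over an open set $\Omega$, its $K$-homology class on $\Omega$ is represented by $f\otimes\varphi\mapsto f(t^{-1}D)\varphi$.
The same holds with the action of a bundle of algebras which graded commutes with the symbol.
\item The connecting element of an extension $0\to J\to R\to R/J\to0$ is natural.
It is represented by $g\otimes[a]\mapsto g(e_t)a$, where $g\in C_0(0,1)$ and $e_t$ is a quasicentral approximate unit of $J$.
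\end{enumerate}
\end{fact}

\begin{fact}[Poincar\'e duality, {\cite[Section 4]{Kas}}]\label{fact_PD}
Let $\Omega$ be the interior of a compact Riemannian manifold with corners $\bar\Omega$, and let $\cC=C(\bar\Omega;\Cl(T^*\bar\Omega))$.
The operator $d+d^*$, with $\cC$ acting by left Clifford multiplication, defines a class in $KK(\cC\otimes C_0(\Omega),\C)$.
For every separable $B$, the product with this class is an isomorphism
\[
\PD:K_q(B\otimes\cC)\to KK_q(C_0(\Omega),B).
\]
It takes a Clifford module, or a family of them, to the class of the corresponding Dirac operators.
\end{fact}

The next lemma is a form of the description of graded $K$-theory due to Karoubi and van Daele.
Perturbations in it are odd and self-adjoint.

\begin{lem}\label{lem_stable}
Let $B$ be a separable graded $C^*$-algebra.
\begin{enumerate}
\item If a Kasparov module $(\cE,F)$ with $F=F^*$ is zero in $K_0(B)$, then for some $n$ the operator $F\oplus\varepsilon$ on $\cE\oplus(\C^{n|n}\hot B)$ has an invertible compact perturbation.
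\item Every class in $K_0(C_0(0,1)\otimes B)$ is the class of a path $\varepsilon+\tau\kappa$, $\tau\in[0,1]$, on some $\C^{n|n}\hot B$, with $\kappa$ compact and $\varepsilon+\kappa$ invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is a degenerate module $(\cE_1,F_1)$ such that $F\oplus F_1$ is operator homotopic to an odd symmetry \cite[18.5.3]{Bla}.
Modulo compact operators this homotopy is a path of odd symmetries.
Such a path is implemented by a path of even unitaries starting at $1$, and that path lifts.
Hence $F\oplus F_1$ is a compact perturbation of an odd symmetry.
The pair $(\cE_1,F_1)$ is determined by the $+1$ eigenmodule of $F_1$.
By the stabilization theorem for that module, $F_1\oplus\varepsilon$ is unitarily equivalent to $\varepsilon$ when $n=\infty$.
This proves (1) with $n=\infty$.
Compressing the compact perturbation to a large finite $n$ preserves invertibility.

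(2) Represent the negative of the class by $(\cE,F)$.
Regarded over the contractible algebra $C_0(0,1]\otimes B$ this module is zero, so (1) gives an invertible compact perturbation of $F\oplus\varepsilon$.
Its value at $1$ has the form $\varepsilon+\kappa$.
Continue it over $[1,2]$ by the linear path from $\varepsilon+\kappa$ to $\varepsilon$.
The result is a compact perturbation of $F\oplus\varepsilon$ over $(0,2)$ which is invertible over $(0,1]$.
So $[F]$ is the class of this linear path.
\end{proof}

\subsection{Manifolds with fibered corners}
We follow \cite[Section 1]{DLR}.
The boundary hypersurfaces $H_1,\dots,H_m$ are embedded, and are numbered so that the following holds.
\begin{itemize}
\item If $j<i$ and $H_j$ meets $H_i$, then $H_j\cap H_i=\pi_i^{-1}(S_{ij})$ for a boundary hypersurface $S_{ij}$ of $S_i$. On this intersection, $\pi_j$ is the composition of $\pi_i$ with a fiber bundle $S_{ij}\to S_j$.
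\item The $S_{ij}$ exhaust the boundary of $S_i$. The boundary of the link $L_{i,y}=\pi_i^{-1}(y)$ is its intersection with $\bigcup_{j>i}H_j$.
\end{itemize}
We identify $C(X)$ with the continuous functions on $M$ which are constant on all links.
The singular strata of $X$ are $Y_i=\mathring S_i$.
The sets $Z_k=Y_1\cup\dots\cup Y_k$ are closed, with $Z_0=\emptyset$ and $Z_m=Z$.
The preimage of $Z_k$ in $M$ is $H_1\cup\dots\cup H_k$.

\begin{fact}[{\cite[Lemma 1.4 and its proof]{DLR}, \cite[Section 1.1]{AG}}]\label{fact_collar}
There are boundary defining functions $x_i:M\to[0,1]$ and commuting retractions $\rho_i:U_i=\{x_i<1\}\to H_i$ with the following properties.
The map $(x_i,\rho_i):U_i\to[0,1)\times H_i$ is a diffeomorphism, and $x_j\rho_i=x_j$ for $j\neq i$.
Disjoint hypersurfaces have disjoint collars.
For $j<i$, the function $x_j$ on $U_i$ and the map $\pi_j\rho_j$ on $U_i\cap U_j$ factor through $\pi_i\rho_i$.
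\end{fact}

We fix such collars and put
\begin{gather*}
v_i=x_i\cdots x_m,\qquad r_i=1/v_i,\qquad v_{m+1}=r_{m+1}=1,\qquad r=r_1,\\
U_i'=U_i\cap\{v_{i+1}>0\},\qquad G_i=H_i\cap U_i',\qquad p_i=(v_i,\pi_i\rho_i):U_i'\to[0,1)\times S_i .
\end{gather*}
The $G_i$ partition $\partial M$, and $G_i\to S_i$ is the bundle of open links.
The map $(v_i,\rho_i)$ identifies $U_i'$ with a neighborhood of $\{0\}\times G_i$ in $[0,1)\times G_i$.
For $j\leq i$, both $r_j$ and $p_j$ (where defined) are constant on the fibers of $p_i$.

\subsection{QFB metrics}\label{subsec_QFB}
A QFB vector field is a vector field on $M$ which is tangent to all links and maps $v_1$ into $v_1^2C^\infty(M)$ \cite{CDR}.
These are the sections of a vector bundle on $M$, whose dual we denote by $\TT$.

We use the following form of the standard local frames.
Given $y\in S_i$, let $j_1<\dots<j_{l-1}$ be the indices $j$ with $y\in S_{ij}$, and put $j_l=i$.
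Choose tuples $y_a$ of functions on $S_{j_a}$ such that
\[
(v_{j_1}/v_{j_2},\,y_1,\dots,v_{j_{a-1}}/v_{j_a},\,y_{a-1},\,y_a)
\]
are local coordinates on $S_{j_a}$ for each $a$. Put
\[
w=(r_{j_a},\,r_{j_a}y_a)_{1\leq a\leq l}\in\R^{\dim S_i+1}.
\]
These are coordinates on the interior of $[0,1)\times S_i$ near $(0,y)$; we call them \emph{linear coordinates}.
If $z$ denotes coordinates on the open link, then $dw,dz$ is a frame of $\TT$ near the corresponding point of $G_i$.
Indeed, the defining conditions on a vector field say exactly that its values on $r_{j_a}$ and $z$ are smooth and that its values on $y_a$ lie in $v_{j_a}C^\infty(M)$.

The fields $\partial/\partial w^\nu$ vanish on $G_i$ as ordinary vector fields.
Hence the image under $w$ of any neighborhood of $(0,y)$ contains arbitrarily large balls.
Also, each $dr_k$ is a smooth section of $\TT$, and a function pulled back from $S_i$ has differential $O(v_i)$.

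The transition matrices between the frames $dw$ are functions on $[0,1)\times S_i$.
So the $dw$ define a bundle $N_i\to S_i$, and there is a splitting
\begin{equation}\label{eq_split}
\TT|_{H_i}=\pi_i^*N_i\oplus T_i^V .
\end{equation}
Here $T_i^V$ is spanned by the $dz$ over $G_i$.
At a point of $H_i\cap G_j$ with $j>i$, it is spanned by the $dz$ and by the differentials of those linear coordinates for $S_j$ with $j_a>i$.

A metric on $\TT$ is \emph{rigid} if each splitting (\ref{eq_split}) is orthogonal and the metric on $\pi_i^*N_i$ is pulled back from $S_i$.
Rigid metrics exist.
One chooses metrics on $N_1,N_2,\dots$ and finally on $\TT$, each satisfying these conditions over the boundary of its base.
Locally one takes the orthogonal sum of a metric already chosen and the standard metric on the remaining frame elements, and the conditions are preserved by partitions of unity.

We fix a rigid metric.
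It makes $\mathring M$ and the open links complete manifolds of bounded geometry \cite{ALN,CDR}.
The function $r$ is proper on $\mathring M$, and $r_{i+1}$ is proper on $G_i$.

\section{Indices of Dirac operators on manifolds with fibered corners}\label{sec_indices}

\subsection{The definition of the operators}
A \emph{Clifford module} is a graded hermitian bundle $W\to M$ of everywhere positive rank, with an odd skew-adjoint action $c$ of $\TT$ such that $c(\xi)^2=-|\xi|^2$.
We put $\cH=L^2(\mathring M;W)$.
Each operator $P$ in the next definition acts on $C^\infty(M;W)$ and induces a fiberwise operator $P_i$ on $H_i$ by $P_i(u|_{H_i})=(Pu)|_{H_i}$.
We call $P$ \emph{compatible} if, for every $i$, the operator $P_i$ anticommutes with $c(\pi_i^*\xi)$ for all sections $\xi$ of $N_i$.

\begin{defn}
\begin{itemize}
\item A \emph{Dirac operator} is a compatible, odd, formally self-adjoint first order QFB differential operator $D$ with $[D,f]=c(df)$.
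\item A \emph{perturbation of type $i$} is a compatible, odd, symmetric operator given by integration along the fibers of $p_i$ against a smooth compactly supported kernel on $U_i'\times_{p_i}U_i'$. A \emph{perturbation} is a sum of such operators.
\item An \emph{admissible operator} is a sum $\D=D+A$ of a Dirac operator and a perturbation. The $\D_i=\{\D_{i,y}\}_{y\in S_i}$ are its \emph{link families}.
\end{itemize}
\end{defn}

In the coordinates $(w,z)$, rigidity implies that every Christoffel symbol with a $w$-index vanishes on $G_i$.
So the usual twisted $spin^c$ Dirac operators, signature operators and $d+d^*$ are Dirac operators in this sense.
Patching twisted spin Dirac operators by a partition of unity gives a Dirac operator on any $W$.

Perturbations are bounded by the Schur test, so $\D$ is self-adjoint on $H^1(\mathring M;W)$, and
\begin{equation}\label{eq_garding}
\|u\|_{H^1}\leq C(\|\D u\|+\|u\|).
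\end{equation}
A perturbation of type $i$ does not change $\D_j$ for $j>i$.
It commutes with functions of $r_k$ for $k\leq i$, and $r_k$ is bounded on its support for $k>i$.

The admissible operators on $W$ form an affine space.
We give it the inductive limit topology of its finite dimensional subspaces.
A \emph{family} over a compact space $T$ is a continuous map from $T$ to this space; its image is finite dimensional.

Put $\cC_i=C(S_i;\Cl(N_i))$.
The formula $u\cdot\xi=c(\xi)\gamma u$ defines a right action of $\Cl(N_i)$ on $C_c^\infty(G_i;W)$.
There is a unique $\cC_i$-valued inner product whose normalized trace is the fiberwise $L^2$ product.
Let $\cE_i$ be the resulting graded Hilbert $\cC_i$-module.
The algebra $\cB_i=\cK(\cE_i)$ consists of the continuous families of compact operators which graded commute with $c(N_i)$.
Let $\cB_i^\infty$ be the dense span of the rank one operators formed from $C_c^\infty(G_i;W)$.

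\begin{lem}\label{lem_extend}
Every odd self-adjoint $a\in\cB_i^\infty$ equals $A_i$ for a perturbation $A$ of type $i$.
\end{lem}

\begin{proof}
By a partition of unity on $S_i$ we may work in one system of linear coordinates.
Extend the kernel of $a$ off $H_i$ with compact support, and take the odd symmetric part.
Apply the Gram--Schmidt process to the $dw^\nu$, in the order of increasing $j_a$, to obtain orthonormal sections $\xi^\nu$ of $\TT$.
On $H_{j_a}$, the initial ones form a frame pulled back from $N_{j_a}$, by rigidity.
Now average the extension under conjugation by the finite group generated by the odd symmetries $c(\xi^\nu)\gamma$.
The average is compatible and still restricts to $a$.
\end{proof}

\subsection{The Fredholm property}
Fix linear coordinates near $y\in S_i$.
Trivialize $G_i\to S_i$ and $W$ near $y$, extend the trivializations by the collar, and write $b=p_i$.

\begin{lem}\label{lem_normal}
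Let $L'\subset\mathring L_{i,y}$ be compact.
On sections supported in $L'$, and for $b$ near $(0,y)$, we have
\[
\D=\sum_\nu c_\nu(b)\,\partial/\partial w^\nu+P(b).
\]
Here $c_\nu(b)$ is an endomorphism which is continuous in $b$, and $P(b):H^1_{L'}\to L^2$ is a fiberwise operator which is norm continuous in $b$ and takes values in sections with a fixed compact support.
For $b=(0,y')$ they are $c(dw^\nu)$ and $\D_{i,y'}$.
\end{lem}

\begin{proof}
For $D$ this is the continuity of the coefficients.
Perturbations of type $j<i$ vanish near $H_i$.
A perturbation of type $j\geq i$ acts along the fibers of $p_i$, since $p_i$ is constant on the fibers of $p_j$.
It gives a uniformly bounded family of operators, which enlarges supports only within a fixed compact set.
This family is strongly continuous in $b$, because the perturbation preserves $C^\infty(M;W)$.
By Rellich's lemma it is norm continuous on $H^1_{L'}$.
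\end{proof}

Freezing $b$ at $(0,y)$ gives an operator $\mathsf N_y$ on $\R^{\dim S_i+1}\times\mathring L_{i,y}$.
Near $\{(0,y)\}\times L'$ it is arbitrarily close to $\D$ as a map $H^1\to L^2$, and the two volume forms are arbitrarily close.
In particular $\mathsf N_y$ and $\D_{i,y}$ are symmetric.
By completeness and ellipticity, $\D_i$ is a regular self-adjoint operator on $\cE_i$ with core $C_c^\infty(G_i;W)$, and its resolvent becomes compact after multiplication by $C_c(G_i)$.
Compatibility gives
\begin{equation}\label{eq_square}
\|\mathsf N_yu\|^2=\|\nabla_wu\|^2+\|\D_{i,y}u\|^2 .
\end{equation}
Given $u\in C_c^\infty(\mathring L_{i,y};W)$, multiply it by wider and wider normalized bump functions of $w$.
We obtain sections $u_n$ on $\mathring M$, with supports tending to $\{(0,y)\}\times\operatorname{supp}u$, such that
\begin{equation}\label{eq_transplant}
\|u_n\|\to\|u\|,\qquad\|\D u_n\|\to\|\D_{i,y}u\|.
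\end{equation}

\begin{defn}
We call $\D$ \emph{$k$-tame with gap $\delta>0$} if $\|\D_{j,y}u\|\geq\delta\|u\|$ for all $j>k$, all $y\in S_j$ and all $u$.
\emph{Tame} means $0$-tame.
Every $\D$ is $m$-tame.
\end{defn}

Fix smooth functions $\eta_0,\eta_1\geq0$ with $\eta_0^2+\eta_1^2=1$, such that $\eta_0=1$ on $[0,1]$ and $\eta_0=0$ on $[2,\infty)$.
The following proof is the usual localization argument for the essential spectrum.

\begin{prop}\label{prop_fred}
Let $\D$ be $k$-tame with gap $\delta$, and let $f\in\cS_\delta$.
\begin{enumerate}
\item $\|\eta_1(r_{k+1}/R)f(\D)\|\to0$ as $R\to\infty$, uniformly in families.
\item $\phi f(\D)$ is compact for $\phi\in C_0(X\setminus Z_k)$.
\item If $k\geq1$, then $f(\D_k)\in\cB_k$.
\end{enumerate}
Moreover, an admissible operator is Fredholm if and only if it is tame.
\end{prop}

\begin{proof}
We claim that for every $\delta'<\delta$ there is $R$ such that
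\begin{equation}\label{eq_persson}
\|\D u\|\geq\delta'\|u\|\quad\text{if }\operatorname{supp}u\subset\{r_{k+1}>R\}.
\end{equation}
We use downward induction on $k$, the case $k=m$ being vacuous.
If real functions $\zeta_a$ with $\sum\zeta_a^2=1$ commute with the perturbation, then
\[
\sum_a\|\D\zeta_au\|^2=\|\D u\|^2+\sum_a\||d\zeta_a|u\|^2 .
\]
To pass from $k$ to $k-1$, let $u$ be supported in $\{r_k>R\}$.
Take $\zeta_a=\eta_a(r_{k+1}/R_1)$ with $R_1$ large.
These functions commute with the perturbation and have gradient $O(1/R_1)$.
The induction hypothesis applies to $\zeta_1u$.
The section $\zeta_0u$ is supported in $\{v_k<1/R\}$, over the compact set $G_k\cap\{r_{k+1}\leq2R_1\}$.
Localize it again by a fine partition of unity on $S_k$, whose gradients are $O(1/R)$.
For $R$ large, on each piece $\D$ is as close as we wish to some $\mathsf N_y$.
Then (\ref{eq_garding}) and (\ref{eq_square}) give the lower bound up to an arbitrarily small error, which proves the claim.
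By compactness, $R$ can be chosen uniformly in a family.
By (\ref{eq_transplant}), the bound (\ref{eq_persson}) also holds for every $\D_{k,y}$, with the same $R$.

For (1) we may assume that $f$ has compact support.
Choose $0\leq h\leq1$ with $hf=f$ and $\operatorname{supp}h\subset(-\delta'',\delta'')$, where $\delta''<\delta'<\delta$.
Let $\|u\|\leq1$ and $u'=\eta_1(r_{k+1}/R)f(\D)u$.
The commutator of the cutoff with $\D$ is $O(1/R)$, so
\[
\delta'\|u'\|\leq\|\D u'\|\leq\|\D h(\D)u'\|+o(1)\leq\delta''\|u'\|+o(1),
\]
uniformly in $u$.
This proves (1), and also its analogue for $\D_{k,y}$, uniformly in $y$.
The function $\eta_0(r_{k+1}/R)$ has compact support in $G_k$, and its product with $\phi\in C_c(X\setminus Z_k)$ has compact support in $\mathring M$.
So (2) and (3) follow from Rellich's lemma.

By (2) with $k=0$, a tame operator is Fredholm.
Conversely, if $\D$ is Fredholm, there is $\delta>0$ with $\liminf\|\D u_n\|\geq\delta$ for all weakly null sequences of unit vectors.
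Then (\ref{eq_transplant}) shows that $\D$ is tame.
\end{proof}

\begin{lem}\label{lem_comm}
For $h\in C[-\infty,\infty]$, the operator $h(\D+s\gamma)$ depends norm continuously on $s\in\R$ and, uniformly in $s$, on $\D$.
It commutes with $C(X)$ modulo $C_0(\R_s)\otimes\cK(\cH)$.
\end{lem}

\begin{proof}
It suffices to treat the generator
\[
\psi(x)=\frac{x}{\sqrt{1+x^2}}=\frac1\pi\int_0^\infty\sum_\pm\big(x\pm i\sqrt{1+\lambda^2}\big)^{-1}d\lambda .
\]
Since $(\D+s\gamma)^2=\D^2+s^2$, these resolvents have norm at most $(1+s^2+\lambda^2)^{-1/2}$.
The resolvent identity gives the continuity.
Smooth functions $\phi$ are dense in $C(X)$, by the Stone--Weierstrass theorem and Fact \ref{fact_collar}.
For these, $d\phi$ vanishes on $\partial M$ as a section of $\TT$, and so does the kernel of $[A,\phi]$.
Hence $[\D,\phi]$ is a norm limit of $[\D,\phi]\eta_0(r/R)$, and it is compact as a map $H^1\to L^2$.
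The integral for $[\psi(\D+s\gamma),\phi]$ therefore has a compact integrand of norm $O((1+s^2+\lambda^2)^{-1})$.
\end{proof}

Put $\chi(x)=x/\max(\delta,|x|)$.
If $\D$ is tame with gap $\delta$, then $(\cH,\chi(\D))$ defines a class
\[
[\D]\in K_0(X),
\]
whose image in $K_0(pt)$ is $\Ind(\D)$.
For any admissible $\D=D+A$, the same pair defines a class in $K_0(\mathring M)$.
This class is $[D]=\PD[W]$, by the homotopy $D+\tau A$.

A \emph{massive pair} is $(\C^{n|n}\hot W,\ \varepsilon\hot1+1\hot D)$, where $D$ is a Dirac operator.
It is tame with gap $1$.
Its class in $K_0(X)$ is zero, because it anticommutes with the odd symmetry $i\gamma\varepsilon\hot1$.
We say that a statement holds \emph{stably} if it holds after adding a constant massive pair.

\section{Invertible perturbations}\label{sec_pert}

\subsection{The obstruction classes}
Let $\cQ$ be the corona algebra of $C_0(\R)\otimes\cK(\cH)$.
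Only separable subalgebras of it will matter.
Let $\D$ be a $k$-tame family over $T$, and let $\delta\leq1$ be smaller than all gaps that occur.
For $f\in C_c(-\delta,\delta)$, the operator $f(\D+s\gamma)$ vanishes for $|s|\geq\delta$, and it equals $h(\D)f(\D+s\gamma)$ for a suitable $h\in\cS_\delta$.
So Proposition \ref{prop_fred} and Lemma \ref{lem_comm} give a $*$-homomorphism
\[
\beta_k:C_0(-\delta,\delta)\otimes C(Z_k)\to C(T)\otimes\cQ,\qquad f\otimes\phi\mapsto\tilde\phi f(\D+s\gamma),
\]
where $\tilde\phi\in C(X)$ is any extension of $\phi$.

If $\D$ is tame over $T'$, then $\beta_k$ takes values in $C_0(T\setminus T')\otimes\cQ$.
Composing with the connecting element of $\cQ$ and cancelling the two lines, we obtain
\[
o_k(\D)\in K_1(Z_k;T,T').
\]
If $\D$ is only $(k-1)$-tame over $T'$, the restriction of $\beta_k$ to $C_0(Y_k)$ still defines
\[
o_{Y_k}(\D)\in K_1(Y_k;T,T').
\]

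Now let $\D$ and $\D'$ be two families which agree and are tame over $T'$, and suppose that the linear path between them is $k$-tame.
We apply the construction to this path, as a family over $T\times[0,1]$.
If $\D$ and $\D'$ are tame, we obtain a \emph{difference class} $d_k(\D,\D')\in K_0(Z_k;T,T')$.
If they are $(k-1)$-tame, we obtain $d_{Y_k}(\D,\D')\in K_0(Y_k;T,T')$.
We write $o=o_m$ and $d=d_m$.

All these classes are homotopy invariant, additive under direct sums, and unchanged by adding massive pairs.
The difference classes are additive under concatenation of paths.
By construction they are compatible with the first two maps in the exact sequence
\begin{equation}\label{eq_exact}
K_q(Z_{k-1};T,T')\to K_q(Z_k;T,T')\to K_q(Y_k;T,T')\xrightarrow{\partial}K_{q-1}(Z_{k-1};T,T').
\end{equation}
The next proposition deals with connecting maps.
Let $\iota:Z\to X$ be the inclusion, and let $\partial$ also denote the map $K_q(\mathring M)\to K_{q-1}(Z)$.

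\begin{prop}[The relative formulas]\label{prop_rel}
\begin{enumerate}
\item If $\D$ and $\D'$ are $(k-1)$-tame families as above, then $o_{k-1}(\D')-o_{k-1}(\D)=\pm\partial d_{Y_k}(\D,\D')$.
\item For tame operators $\D,\D'$ on $W$ we have $[\D']-[\D]=\pm\iota_*d(\D,\D')$.
\item For any admissible operator on $W$ we have $o(\D)=\pm\partial\,\PD[W]$.
\item Let $\D$ be tame, and let $\alpha$ be an even unitary Clifford linear automorphism of $W$, with class $[\alpha]\in K_1(C(M;\Cl(\TT)))$. Then $d(\D,\alpha\D\alpha^*)=\pm\partial\,\PD[\alpha]$.
\end{enumerate}
\end{prop}

We normalize the sign of the difference classes so that the sign in (2) is $+$.

\begin{proof}
(1) The homomorphism $\beta_k$ of the path is a morphism from the extension
\[
0\to C_0(Y_k)\to C(Z_k)\to C(Z_{k-1})\to0,
\]
tensored with $C_0(-\delta,\delta)$, to the extension $0\to C_0(0,1)\to C[0,1]\to\C^2\to0$, tensored with $C_0(T\setminus T')\otimes\cQ$.
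The connecting map of the latter takes the difference of the two ends.
So (1) is the naturality of connecting elements.

For the other statements, extend each $h\in C_0(-\delta,\delta]$ to $\R$ as a constant on either side.
By Lemma \ref{lem_comm}, $\beta(h\otimes\phi)=\phi h(\D+s\gamma)$ is a homomorphism on $C_0(-\delta,\delta]\otimes C(X)$.
The connecting element of $0\to C_0(-\delta,\delta)\to C_0(-\delta,\delta]\to\C\to0$ is the Bott element.

(2) For the path from $\D$ to $\D'$, the map $\beta$ sends $C_0(-\delta,\delta)\otimes C(X)$ into $C_0(0,1)\otimes\cQ$, and this restriction represents $\iota_*d(\D,\D')$.
At each end, the induced map on the quotient $C(X)$ is the Busby invariant of the odd Kasparov module $(C_0(\R)\otimes\cH,\chi(\D+s\gamma))$.
This module is the product of $[\D]$ with the Bott class.
Indeed, $\chi(\D+s\gamma)$ tends strongly to $\pm\gamma$ as $s\to\pm\infty$, and its anticommutator with $\chi(\D)$ is nonnegative, so the connection and positivity conditions hold.
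Now argue as in (1).

(3) The map $\beta$ kills $C_0(-\delta,\delta)\otimes C_0(\mathring M)$.
The quotient by this ideal contains the orthogonal ideals $I_1=C_0(-\delta,\delta)\otimes C(Z)$ and $I_2=C_0(\mathring M)$, and the quotient by their sum is $C(Z)$.
The two components of the resulting connecting element are the Bott element and $\partial$.
Since $\beta$ extends over $I_1\oplus I_2$, its composition with this connecting element is zero.
Finally, $\beta|_{I_1}$ represents $o(\D)$, and $\beta|_{I_2}$ represents $\PD[W]$ as in (2).

(4) Use $\alpha$ to close the path from $\D$ to $\alpha\D\alpha^*$ into a family of Clifford modules and operators over $S^1$.
The proof of (3) applies to the corresponding Hilbert $C(S^1)$-module.
The class of $\beta|_{I_1}$ is the image of $d(\D,\alpha\D\alpha^*)$ under the split injection induced by $C_0(0,1)\subset C(S^1)$.
The class of $\beta|_{I_2}$ is the Poincar\'e dual of the mapping torus of $\alpha$, whose reduced part is $\pm[\alpha]$.
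\end{proof}

\subsection{Perturbations over one stratum}
Let $\D$ be $i$-tame over $T$ and $(i-1)$-tame over $T'$.
By Proposition \ref{prop_fred}(3), $F=\chi(\D_i)$ defines a family index
\[
\ind(\D_i)\in K_0(C_0(T\setminus T')\otimes\cC_i).
\]
It is also the class of the graded homomorphism $\cS_\delta\to C_0(T\setminus T')\otimes\cB_i$, $f\mapsto f(\D_i)$.
We first show that $F$ absorbs finite dimensional symmetries, in the manner of Voiculescu's theorem.

\begin{lem}\label{lem_absorb}
Suppose that the links of $\pi_i$ have positive dimension.
For each $n$ there are even isometries $J_\lambda:\C^{n|n}\hot\cC_i\to\cE_i$, given by sections in $C_c^\infty(G_i;W)$, such that as $\lambda\to\infty$
\[
\|FJ_\lambda-J_\lambda\varepsilon\|\to0\ \text{uniformly on }T,\qquad\|\kappa J_\lambda\|\to0\ \text{for all }\kappa\in\cB_i .
\]
\end{lem}

\begin{proof}
Over a small open subset of $S_i$, let $z$ be the fiberwise distance to a section of $G_i\to S_i$.
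On a thin annulus $z$ is smooth and $|dz|=1$.
A nonzero graded $\Cl(N_{i,y})$-module contains every irreducible ungraded module, because the grading exchanges the two irreducibles when there are two.
So the sections supported in the annulus contain each irreducible infinitely often.
After shrinking the open set, we find such sections $u_1,\dots,u_n$ which are orthonormal for the $\Cl(N_i)$-valued inner product.
The endomorphism $e^{-\lambda z\,c(dz)}=\cos\lambda z-c(dz)\sin\lambda z$ is unitary and $\Cl(N_i)$-linear.
Hence the sections $u_{a,\lambda}=e^{-\lambda z\,c(dz)}u_a$ are orthonormal, and differentiation gives
\[
\|(\D_i-\lambda)u_{a,\lambda}\|=O(1).
\]

Cover $S_i$ by finitely many such open sets, numbered $\nu=1,2,\dots$, and choose a subordinate partition $\sum\zeta_\nu^2=1$.
Put $\tilde u_a=\sum_\nu\zeta_\nu u^{(\nu)}_{a,\nu\lambda}$.
The $\nu$-th summand is an eigenvector of $\D_i$ with eigenvalue $\nu\lambda$ up to a bounded error, and its image under $\gamma$ is one with eigenvalue $-\nu\lambda$.
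Since $\D_i$ is symmetric, such vectors with different eigenvalues have inner product $O(1/\lambda)$.
For the same reason their inner product with a fixed smooth compactly supported section is $O(1/\lambda)$.
Also $F\tilde u_a=\tilde u_a+O(1/\lambda)$.
So the even and odd sections $(\tilde u_a\pm\gamma\tilde u_a)/\sqrt2$ are orthonormal, and are exchanged by $F$, up to $O(1/\lambda)$.
Normalizing them by their Gram matrix gives $J_\lambda$.
\end{proof}

\begin{prop}\label{prop_MP}
Suppose that the links of $\pi_i$ have positive dimension.
Below, $A$ denotes a family of perturbations of type $i$ which vanishes over $T'$.
\begin{enumerate}
\item If $\ind(\D_i)=0$, there is $A$ such that $\D+A$ is $(i-1)$-tame.
\item If $\D$ is $(i-1)$-tame over all of $T$, then every class in $K_0(C_0(0,1)\otimes C_0(T\setminus T')\otimes\cC_i)$ is the index of a path $(\D+\tau A)_i$ with $\D+A$ being $(i-1)$-tame.
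\end{enumerate}
If the links are finite, both statements hold stably.
\end{prop}

\begin{proof}
We first solve the problem for $F$.
Lemma \ref{lem_stable} gives a compact operator $\kappa$ on $\cE_i\oplus(\C^{n|n}\hot\cC_i)$, depending on a point of $T$ and vanishing over $T'$, such that $F\oplus\varepsilon+\kappa$ is invertible.
In case (2), the path $F\oplus\varepsilon+\tau\kappa$ has the prescribed index.
Consider the even symmetry and the compact operator
\[
\mathsf U_\lambda=\begin{pmatrix}1-J_\lambda J_\lambda^*&J_\lambda\\J_\lambda^*&0\end{pmatrix},\qquad
\kappa_\lambda=\begin{pmatrix}1&J_\lambda\end{pmatrix}\kappa\begin{pmatrix}1\\J_\lambda^*\end{pmatrix}\in C_0(T\setminus T')\otimes\cB_i .
\]
By Lemma \ref{lem_absorb},
\[
\mathsf U_\lambda(F\oplus\varepsilon+\tau\kappa)\mathsf U_\lambda-(F+\tau\kappa_\lambda)\oplus\varepsilon\to0
\]
in norm, uniformly on $T\times[0,1]$.
So for large $\lambda$ the operator $F+\kappa_\lambda$ is invertible, and in case (2) the path $F+\tau\kappa_\lambda$ has the prescribed index.

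If the links are finite, add instead the massive pair built from $\C^{n|n}$ and $d+d^*$.
The link operator of $d+d^*$ at $H_i$ is zero, and the fiberwise constant forms give a summand $\cC_i$.
So the new $F$ contains $F\oplus\varepsilon$ as a summand with invertible complement, and we can use $\kappa$ itself.

We now return to $\D_i$.
For $\mu\in[0,1]$ put $\Lambda_\mu=\max(1,\mu|\D_i|/\delta)^{1/2}$, so that $\Lambda_1^{-1}\D_i\Lambda_1^{-1}=\delta F$.
The multiplier $\Lambda_1^{-1}$ has dense range.
Hence we can approximate the compact perturbation just found by $\kappa'=\delta^{-1}\Lambda_1^{-1}a\Lambda_1^{-1}$, where $a$ is an odd self-adjoint element of the algebraic tensor product of $C_0(T\setminus T')$ and $\cB_i^\infty$.
Consider
\[
\Lambda_\mu^{-1}(\D_i+\tau a)\Lambda_\mu^{-1}=(\Lambda_1\Lambda_\mu^{-1})\,\delta(F+\tau\kappa')\,(\Lambda_1\Lambda_\mu^{-1}).
\]
The left side is the truncation of $\D_i$ at $\pm\delta/\mu$ plus a norm continuous compact term, so it is norm resolvent continuous in $\mu$.
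Since $\Lambda_1\Lambda_\mu^{-1}\geq1$, the right side is uniformly bounded below wherever $F+\tau\kappa'$ is.
Taking $\mu=0$, we see that $\D_i+a$ is invertible and that the path has the same index.
Lemma \ref{lem_extend} extends $a$ to $A$.
\end{proof}

\subsection{The obstruction over one stratum}
Let $Y'=\{x_j>1/2\text{ for all }j<i\}\subset Y_i$ and $\Omega=(1,2)\times Y'$.
The inclusions $\overline{Y'}\subset S_i$ and $C_0(Y')\subset C_0(Y_i)$ are homotopy equivalences.
The forms $dr$ and $r\,dy$ identify the cotangent bundle of the cone $(0,\infty)\times Y_i$ with the pullback of $N_i$.
This gives the cone a metric which is homogeneous under dilations.
Fact \ref{fact_PD} for $\Omega$ gives an isomorphism
\[
\PD_i:K_0(C_0(T\setminus T')\otimes\cC_i)\to K_0(\Omega;T,T')\cong K_1(Y_i;T,T').
\]

\begin{prop}[The local formula]\label{prop_local}
If $\D$ is $i$-tame over $T$ and $(i-1)$-tame over $T'$, then $o_{Y_i}(\D)=\pm\PD_i(\ind\D_i)$.
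\end{prop}

\begin{proof}
By Lemma \ref{lem_absorb}, or by adding a massive pair when the links are finite, we may assume that there is an even $u_0\in C_c^\infty(G_i;W)$ with $\langle u_0,u_0\rangle=1$.
All estimates below are uniform on $T$, and we omit $T$ from the notation.
We write $\sim$ when a difference tends to zero in norm as $t\to\infty$.

\emph{Step 1: an asymptotic morphism for the obstruction.}
Let $e$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and decrease strictly in between.
The operators $e(r/t)$ tend strongly to $1$.
They asymptotically commute with the operators $\tilde\phi f(\D+s\gamma)$ and have compact products with them.
These are the only properties used in Fact \ref{fact_E}(3), and they persist along the linear homotopy to a quasicentral approximate unit.
So by Fact \ref{fact_E}(1) and (3), $o_{Y_i}(\D)$ corresponds up to sign to the class of
\[
\theta_t(f\otimes\varphi)=\eta_0(4x_i)\,\varphi(r/t,\pi_i\rho_i)\,f(\D),\qquad f\in\cS_\delta,\ \varphi\in C_0(\Omega).
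\]

\emph{Step 2: the model.}
Let $\mathcal M=(0,\infty)\times\mathring H_i$.
This is a bundle of open links over the cone, and we give it the product of the cone volume and the link volumes.
The map $(r,\rho_i)$ embeds $U_i\cap\mathring M$ in $\mathcal M$.
For compact $G'\subset\mathring H_i$ and large $R$, its image contains $[R,\infty)\times G'$.
We identify the $L^2$ sections over this common open set unitarily; the ratio of the two volume forms extends smoothly with value $1$ on $\mathring H_i$.
Thus $\cH$ and $L^2(\mathcal M;W)$ are subspaces of one Hilbert space, and we extend bounded operators by zero.

Choose a horizontal distribution on $H_i$ over $Y_i$ which is tangent to the boundaries of the links, and an even unitary connection on $W|_{H_i}$.
Let $D^h$ be the symmetric part of $\sum c(\xi^\nu)\nabla_{\xi_\nu}$, where $\xi_\nu$ is a horizontally lifted frame of the cone and $\xi^\nu$ is its dual.
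This operator is homogeneous of degree $-1$.
By Lemma \ref{lem_normal}, for each compact $G'\subset\mathring H_i$,
\begin{equation}\label{eq_model}
\|(\D-D^h-\D_i)u\|\leq o(1)\|u\|_{H^1}\quad\text{if }\operatorname{supp}u\subset[t,2t]\times G',\ t\to\infty .
\end{equation}

For a function $\varphi$ on the cone put $\varphi_t(r,y)=\varphi(r/t,y)$.
Let $\zeta$ be a compactly supported function on the cone which equals $1$ near $\bar\Omega$, and put $D^h_t=\zeta_tD^h\zeta_t$.
Its commutator with $\log r_{i+1}$ is bounded, so it is essentially self-adjoint \cite[10.2.10]{HR}.
Dilation conjugates $D_t^h$ to $t^{-1}D^h_1$.

Let $\kappa\in\cB_i^\infty$ and $\varphi\in C_c^\infty(\Omega)$.
Since $\kappa$ graded commutes with $c(\xi^\nu)$, the graded commutator $[D^h_t,\varphi_t\kappa]$ is $O(1/t)$.
On the range of $\varphi_t\kappa(D_t^h+i)^{-1}$ both $D^h$ and the vertical derivatives are bounded, so this operator is compact.
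Therefore
\[
\Theta_t(h\hot\kappa\otimes\varphi)=h(D^h_t)\,\kappa\,\varphi_t
\]
defines a graded asymptotic morphism $\cS\hot\cB_i\otimes C_0(\Omega)\to\cK$.

\emph{Step 3: comparison.}
Let $\sigma=\mathsf x\hot1+1\hot\D_i$, a regular self-adjoint operator on $\cS\hot\cB_i$.
We claim that
\begin{equation}\label{eq_factor}
\theta_t(f\otimes\varphi)\sim\Theta_t(f(\sigma)\otimes\varphi),\qquad f\in\cS_\delta .
\end{equation}
Let $a=(1\hot\kappa)(h\hot1)$, with $h\in C_c(\R)$ and $\kappa\in\cB_i^\infty$ homogeneous, and let $\varphi$ be smooth with compact support.
Then $\Theta_t(a\otimes\varphi)\sim\varphi_t\kappa h(D^h_t)$.
The last operator takes values in sections supported in $[t,2t]\times G'$ for a fixed $G'$.
Its composition with $D^h+\D_i$ is uniformly bounded.
By (\ref{eq_garding}) and (\ref{eq_model}), it is therefore uniformly bounded as a map into $H^1$ for large $t$.
Using (\ref{eq_model}) again,
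\[
\D\,\varphi_t\kappa h(D^h_t)\sim\varphi_t\big((-1)^{|\kappa|}\kappa D^h_th(D^h_t)+(\D_i\kappa)h(D^h_t)\big)\sim\Theta_t(\sigma a\otimes\varphi).
\]
These elements $a$ span a core of $\sigma$.
It follows, first for the resolvents and then for all $f\in\cS$, that
\begin{equation}\label{eq_intertwine}
f(\D)\Theta_t(a\otimes\varphi)\sim\Theta_t(f(\sigma)a\otimes\varphi)\quad\text{for all }a\in\cS\hot\cB_i .
\end{equation}

Now let $f\in\cS_\delta$ and $\epsilon>0$, and assume $\|\varphi\|\leq1$.
By Proposition \ref{prop_fred}(1) there is $R$ such that $\eta=\eta_0(r_{i+1}/R)$ satisfies $\|(1-\eta)f(\D)\|<\epsilon$.
For large $t$, both $\theta_t(f\otimes\varphi)$ and $\varphi_tf(\D)$ are then within $\epsilon$ of $\varphi_t\eta f(\D)$.
This operator maps the unit ball to sections which are supported in $[t,2t]\times G'$ for a fixed $G'$ and are uniformly bounded in $H^1$.
On such sections $D^h_t$ is uniformly bounded, and an approximate unit of $\cB_i$ converges uniformly to $1$, by Rellich's lemma on the links.
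Hence, if $a=h\hot\kappa$ runs through an approximate unit of $\cS\hot\cB_i$,
\[
\lim_a\limsup_{t\to\infty}\|\theta_t(f\otimes\varphi)-\Theta_t(a\otimes\varphi)f(\D)\|=0 .
\]
Together with the adjoint of (\ref{eq_intertwine}), this proves (\ref{eq_factor}).

\emph{Step 4: the class of $\Theta$.}
The element $f(\sigma)$ is the image of $\Delta f$ under the homomorphism which represents $\ind(\D_i)$, applied in the second factor.
So (\ref{eq_factor}) says that $[\theta]=\ind(\D_i)\otimes_{\cB_i}[\Theta]$.
Let $\Pi\in\cB_i^\infty$ be the projection onto $u_0\cC_i$.
The inclusion of the full corner $\cC_i=\Pi\cB_i\Pi\subset\cB_i$ is the inverse of the Morita equivalence $\cE_i$.
Conjugation by dilations does not change the class of $\Theta$, and $[D^h_1,\Pi]$ is bounded.
So on this corner, $\Theta$ is the asymptotic morphism of the operator $\Pi D^h_1\Pi$ on sections of $\Cl(N_i)$, with $\cC_i$ acting by left multiplication.
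Over $\Omega$, the symbol of this operator is $u\mapsto(\gamma u)\cdot\xi$, which is the symbol of $d+d^*$.
By Fact \ref{fact_E}(2), the restriction of $[\Theta]$ is the class in Fact \ref{fact_PD}.
\end{proof}

\subsection{Existence and classification}

\begin{thm}\label{thm_induction}
Suppose that all links have positive dimension.
Let $\D$ be a family which is $k$-tame over $T$ and tame over $T'$.
Below, $A$ denotes a family of sums of perturbations of types at most $k$, vanishing over $T'$.
\begin{enumerate}
\item[$(a_k)$] If $o_k(\D)=0$, there is $A$ such that $\D+A$ is tame.
\item[$(b_k)$] If $\D$ is tame and $x\in K_0(Z_k;T,T')$, there is $A$ such that $\D+A$ is tame and $d_k(\D,\D+A)=x$.
\end{enumerate}
Without the assumption on the links, both statements hold stably.
\end{thm}

\begin{proof}
We use induction on $k$; there is nothing to prove for $k=0$.
Propositions \ref{prop_MP} and \ref{prop_local} give two moves, each of which adds a perturbation of type $k$.
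\begin{itemize}
\item If $o_{Y_k}=0$, we can make the family $(k-1)$-tame.
\item We can change a $(k-1)$-tame family to another one with any prescribed $d_{Y_k}$.
\end{itemize}

$(a_k)$. The class $o_{Y_k}(\D)$ is the restriction of $o_k(\D)=0$.
The first move gives a $(k-1)$-tame family $\D'$, and $o_k(\D')=0$ by homotopy invariance.
By (\ref{eq_exact}), $o_{k-1}(\D')=\partial z$ for some $z\in K_0(Y_k;T,T')$.
By the second move and Proposition \ref{prop_rel}(1), we can change $\D'$ to a $(k-1)$-tame family $\D''$ with $o_{k-1}(\D'')=0$.
Now apply $(a_{k-1})$.

$(b_k)$. The second move gives a $(k-1)$-tame family $\D'$ with $d_{Y_k}(\D,\D')=x|_{Y_k}$.
By Proposition \ref{prop_rel}(1), $o_{k-1}(\D')=\pm\partial(x|_{Y_k})=0$.
By $(a_{k-1})$, perturbations of types less than $k$ change $\D'$ to a tame family $\D''$, and they do not change $d_{Y_k}$.
So $x-d_k(\D,\D'')$ vanishes on $Y_k$ and comes from $K_0(Z_{k-1};T,T')$.
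Realize a preimage by applying $(b_{k-1})$ to $\D''$, and use the additivity of difference classes.

Only finitely many stabilizations are needed when some links are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introB}]
If $D+A$ is tame, then $[D+A]$ extends $[D]$, so $\partial[D]=0$.
Conversely, if $\partial[D]=0$, then $o(D)=0$ by Proposition \ref{prop_rel}(3), and $(a_m)$ gives a tame operator $\D=D+A$.
Any other extension of $[D]$ differs from $[\D]$ by an element of $\iota_*K_0(Z)$.
It is therefore realized, by $(b_m)$ and Proposition \ref{prop_rel}(2).

Let $I^q$ be the cube, $q\geq0$.
A tame family over $I^q$ which equals $\D$ on $\partial I^q$ has a difference class with the constant family, lying in $K_0(Z;I^q,\partial I^q)=K_q(Z)$.
This defines a map $\pi_q(\mathcal T(D),A)\to K_q(Z)$, which is a homomorphism for $q\geq1$.
It is surjective by $(b_m)$.
If two families have the same image, the linear path between them has obstruction zero.
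Then $(a_m)$, applied over $(I^{q+1},\partial I^{q+1})$, changes this path to a tame homotopy.
So the map is bijective.
For $q=0$, additivity of $d$ gives the affine structure, and the formula in (2) is Proposition \ref{prop_rel}(2).
\end{proof}

\section{The index pairing}\label{sec_pairing}

\subsection{The general case}
In this section $M$ is oriented and even dimensional, and finite links are allowed.

\begin{defn}
A \emph{cycle} is a pair $(W,\D)$ with $\D$ tame.
Let $K(M,\pi)$ be the set of cycles modulo the equivalence relation generated by unitary isomorphisms, paths of tame operators on a fixed $W$, and addition of massive pairs.
It is a monoid under direct sum.
\end{defn}

Two tame operators on $W$ with the same link families are joined by a tame linear path.
So the class $[W,\D]$ is determined by $W$ and the operators on the links.

Let $V$ be a vector bundle on $X$, given by a projection $e$ whose entries are smooth functions in $C(X)$.
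Then $\D^V=e(\D\otimes1)e$ is admissible on $W\otimes V$.
Its link families are $\D_i\otimes1_V$, so it is tame when $\D$ is.

\begin{thm}[The index pairing formula]\label{thm_main}
The map $\PD:K(M,\pi)\to K_0(X)$, $[W,\D]\mapsto[\D]$, is an isomorphism.
We have
\[
\Ind(\D^V)=\langle[V],\PD[W,\D]\rangle,
\]
and this pairing identifies $K(M,\pi)/\mathrm{torsion}$ with $\mathrm{Hom}(K^0(X),\mathbb Z)$.
\end{thm}

\begin{proof}
The map is well defined and additive by Section \ref{sec_indices}.
Let $\cC=C(M;\Cl(\TT))$.
Its grading is inner, implemented by the normalized volume element $\omega$.
So a graded module is a pair of ungraded modules, namely the eigenbundles of $\gamma\omega$, and its class in $K_0(\cC)$ is their difference.
This has three consequences.
\begin{itemize}
\item Every class in $K_0(\cC)$ is the class of a Clifford module.
\item Two modules with the same class become isomorphic after adding modules of the form $\C^{n|n}\hot W'$.
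\item Every class in $K_1(\cC)$ is the class of an even unitary automorphism of a module of that form.
\end{itemize}
Also $K_q(\cC)\cong K_q(\mathring M)$ by Fact \ref{fact_PD}.

\emph{Surjectivity.}
Given $x\in K_0(X)$, choose $W$ with $\PD[W]=x|_{\mathring M}$.
Then $\partial\,\PD[W]=0$.
By Proposition \ref{prop_rel}(3) and Theorem \ref{thm_induction}, $W$ stably carries a tame operator $\D$.
The difference $x-[\D]$ lies in $\iota_*K_0(Z)$, and we remove it by $(b_m)$ and Proposition \ref{prop_rel}(2).

\emph{Injectivity.}
Suppose that two cycles satisfy $[\D]=[\D']$.
Restricting to $\mathring M$, we see that their modules have the same class.
After adding massive pairs we may assume that the modules are equal.
Then $\iota_*d(\D,\D')=0$, so $d(\D,\D')\in\partial K_1(\mathring M)$.
By Proposition \ref{prop_rel}(4), there are a massive pair $(W'',\D'')$ and an automorphism $\alpha$ of $W''$ such that
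\[
d(\D\oplus\D'',\ \D'\oplus\alpha\D''\alpha^*)=0 .
\]
By $(a_m)$ over $([0,1],\{0,1\})$, these two operators are stably joined by a tame path.
The second is isomorphic to $\D'\oplus\D''$.
So the two cycles are equivalent.

\emph{The formula.}
As in the proof of Lemma \ref{lem_comm}, $[\D,e]$ is bounded, and compact on $H^1$.
The integral formula in that proof shows that $\chi(\D^V)-e\chi(\D\otimes1)e$ is compact.
The index of the second operator is $\langle[V],[\D]\rangle$ by definition.
Finally, $X$ is a finite polyhedron, so the last assertion is the universal coefficient theorem.
\end{proof}

This proves Theorem \ref{introA}.
In particular, the relative group is the $K$-theory of a commutative algebra.
If $\mathcal N$ is an open regular neighborhood of $X$ in some $\R^{2n}$, then $K(M,\pi)\cong K_0(C_0(\mathcal N))$ by Alexander duality, and the index is the product with the Dirac class of $\mathcal N$.

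\subsection{The case of fibered boundaries}
Let $m=1$, and suppose as in \cite{Y} that $M$ and $Y=S_1$ are $spin^c$ and that $Y$ is odd dimensional.
Then $W=S\hot E$ for a graded bundle $E$, and $N_1=T^*Y\oplus\R$ is $spin^c$ of even rank.
A link family has the form $\tilde D^E_\pi\hot1$, where $\tilde D_\pi^E$ is a perturbation of the fiberwise twisted Dirac operator.
So our cycles are the pairs $(E,\tilde D^E_\pi)$ of \cite{Y}, in which the perturbations can be taken to be smoothing by \cite{MP}.

The indices also agree.
Our $A$ is a multiplier of the groupoid algebra $C^*(G_\Phi)$ used in \cite{Y}, and this algebra contains the resolvent of $D$.
Hence $\psi(D+A)-\psi(D)\in C^*(G_\Phi)$, and $\psi(D+A)$ lifts the full symbol which defines $\Ind_\Phi$ there.

By Theorem \ref{thm_main} and Propositions \ref{prop_rel} and \ref{prop_local}, the $K$-homology sequence of $(X,Y)$ becomes, up to signs,
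\[
K^{-1}(M)\xrightarrow{\pi_!\circ\,\mathrm{res}}K^{-1}(Y)\to K(M,\pi)\to K^0(M)\xrightarrow{\pi_!\circ\,\mathrm{res}}K^0(Y).
\]
This is the exact sequence by which \cite{Y} describes $K$-theory relative to the pushforward.
The assertion that $\Ind_\Phi$ is a pairing on this group is thus the case $m=1$, $V=\C$ of Theorem \ref{thm_main}.
Twisted signature operators are cycles for the same group, so they need no separate treatment.

\begin{rem}
We have compared cycles, indices and exact sequences, and we make no assertion about the graded algebra $\mathcal A_\pi$ of \cite{Y}.
In the arXiv version of that paper, an odd symmetry $u$ in a graded algebra is given the class of the corresponding homomorphism from $\Cl_1$.
If the grading is implemented by an element $\gamma$, as for the full symbol algebra, then $i\gamma u$ is an odd symmetry anticommuting with $u$, and that class vanishes.
So the construction there needs a base point in addition.
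We avoid this issue by using the suspension $\D+s\gamma$, and our proofs do not depend on \cite[Section 5]{Y}.
\end{rem}

\section{Examples}\label{sec_examples}

\begin{cor}\label{cor_res}
Suppose that all links have positive dimension.
Let $\varpi:\tilde X\to X$ be a continuous map from a closed manifold which is a diffeomorphism over $\mathring M$.
Let $\tilde D$ be a graded Dirac operator on $\tilde X$.
Then a QFB Dirac operator $D$ with the same symbol class over $\mathring M$ has a perturbation $A$ such that $D+A$ is tame and
\[
\Ind\big((D+A)^V\big)=\Ind\big(\tilde D^{\varpi^*V}\big)
\]
for all vector bundles $V$ on $X$.
\end{cor}

\begin{proof}
The class $\varpi_*[\tilde D]$ extends $[D]$.
Apply Theorem \ref{introB}(1) and the index formula of Theorem \ref{thm_main}, whose proof does not use the orientation or the parity of the dimension.
\end{proof}

\begin{ex}
Let $X$ be an irreducible complex projective variety, with a Whitney stratification whose top stratum is the smooth locus.
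Take a resolution of singularities $\varpi:\tilde X\to X$ which is an isomorphism over the smooth locus.
Corollary \ref{cor_res} shows that the $spin^c$ Dirac operator of the complex structure always has a tame perturbation, whatever the singularities.
One such perturbation has index $\chi(\tilde X,\varpi^*V)$ when twisted by any holomorphic bundle $V$ on $X$.
\end{ex}

\begin{ex}
In higher depth it is not enough that the families of closed links have index zero.
Let $M_0=S^1_{y_1}\times S^1_\theta\times D^2$, and fiber its boundary over the torus $Z=S^1_{y_1}\times\partial D^2$.
Twist the spin Dirac operator by a line bundle of degree one on $S^1_{y_1}\times S^1_\theta$.
The link family has index $\pm[dy_1]\in K^1(Z)$, so $\partial[D]\neq0$ by Propositions \ref{prop_rel} and \ref{prop_local}.

Now refine the stratification by making the circle $\{y_1=0\}\subset Z$ a stratum $Y_1$.
The resolution has depth two, while $X$, $Z$ and $\partial[D]$ are unchanged.
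The only closed links lie over the annulus $S_2$, where $[dy_1]$ vanishes, so the family $\D_2$ can be made invertible.
Nevertheless, Theorem \ref{introB} shows that no choice of this perturbation can be completed to a tame operator.
\end{ex}

\begin{thebibliography}{ALMP}
\bibitem[AG]{AG} P. Albin and J. Gell-Redman, \emph{The index formula for families of Dirac type operators on pseudomanifolds}, arXiv:1712.08513.
\bibitem[ALMP]{ALMP} P. Albin, \'E. Leichtnam, R. Mazzeo and P. Piazza, \emph{The signature package on Witt spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem[AR]{AR} P. Albin and F. Rochon, \emph{Families index for manifolds with hyperbolic cusp singularities}, arXiv:0801.1969.
\bibitem[ALN]{ALN} B. Ammann, R. Lauter and V. Nistor, \emph{On the geometry of Riemannian manifolds with a Lie structure at infinity}, arXiv:math/0201202.
\bibitem[Bla]{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.
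\bibitem[Bun]{Bun} U. Bunke, \emph{Index theory, eta forms, and Deligne cohomology}, Mem. Amer. Math. Soc. 198 (2009).
\bibitem[CDR]{CDR} R. Conlon, A. Degeratu and F. Rochon, \emph{Quasi-asymptotically conical Calabi--Yau manifolds}, Geom. Topol. 23 (2019).
\bibitem[CH]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris 311 (1990).
\bibitem[DL]{DL} C. Debord and J.-M. Lescure, \emph{$K$-duality for stratified pseudomanifolds}, Geom. Topol. 13 (2009).
\bibitem[DLR]{DLR} C. Debord, J.-M. Lescure and F. Rochon, \emph{Pseudodifferential operators on manifolds with fibred corners}, Ann. Inst. Fourier 65 (2015).
\bibitem[GH]{GH} E. Guentner and N. Higson, \emph{Group $C^*$-algebras and $K$-theory}, in: Noncommutative geometry, Lecture Notes in Math. 1831, Springer, 2004.
\bibitem[HR]{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford University Press, 2000.
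\bibitem[Kas]{Kas} G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. 91 (1988).
\bibitem[KR]{KR} C. Kottke and F. Rochon, \emph{Quasi-fibered boundary pseudodifferential operators}, arXiv:2103.16650.
\bibitem[MP]{MP} R. Melrose and P. Piazza, \emph{Families of Dirac operators, boundaries and the $b$-calculus}, and \emph{An index theorem for families of Dirac operators on odd-dimensional manifolds with boundary}, J. Differential Geom. 46 (1997).
\bibitem[MR]{MR} R. Melrose and F. Rochon, \emph{Index in $K$-theory for families of fibred cusp operators}, $K$-Theory 37 (2006).
\bibitem[NSS]{NSS} V. Nazaikinskii, A. Savin and B. Sternin, \emph{On the homotopy classification of elliptic operators on stratified manifolds}, arXiv:math/0608332.
\bibitem[Y]{Y} M. Yamashita, \emph{A topological approach to indices of geometric operators on manifolds with fibered boundaries}, arXiv:1902.03767.
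\end{thebibliography}

\end{document}
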